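# The chromatic thresholds of graphs in $G(n,p)$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the chromatic threshold $\delta_\chi(H,p)$ of every graph $H$ in $G(n,p)$, for all $p=n^{-\alpha+o(1)}$ with $p\to0$ and $0\le\alpha<1$, apart from at most three exponents for each $H$. In particular, we prove the thundercloud-forest conjecture of Allen, Böttcher, Griffiths, Kohayakawa and Morris, and settle the ranges they left open for odd cycles and 4-chromatic graphs.

## 1. Introduction

Allen, Böttcher, Griffiths, Kohayakawa and Morris [1] determined the chromatic threshold $\delta_\chi(H)$ of every graph, and introduced its random analogue $\delta_\chi(H,p)$. This is the infimum of those $c>0$ for which there is a constant $C$ such that, with high probability (whp), every $H$-free spanning subgraph of $G(n,p)$ with minimum degree at least $cpn$ is $C$-colourable.

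Put $\pi(H)=1-1/(\chi(H)-1)$. Let $m_2(H)$ be the maximum of $(e(H')-1)/(v(H')-2)$ over subgraphs $H'$ with at least three vertices.

Following [2], a *cloud* in $H$ is an independent set $I$ such that $H-I$ is a forest and $J=N(I)$ is an independent set of vertices of degree at most one in $H-I$. It is a *thundercloud* if every odd cycle has at least two vertices in $I$. Graphs with such sets are called *cloud-forest* and *thundercloud-forest* graphs.

### Previous results

For constant $p$ one has $\delta_\chi(H,p)=\delta_\chi(H)$ [2]. Moreover,

$$\delta_\chi(H,p)\le\pi(H)\ \text{ if } p\gg n^{-1/m_2(H)},\qquad \delta_\chi(H,p)=1\ \text{ if } \tfrac{\log n}{n}\ll p\ll n^{-1/m_2(H)}. \tag{1}$$

The first statement follows from the theorem of Conlon–Gowers [5] and Schacht [13], and the second is proved in [3]. They settle the bipartite case. For $n^{-1/m_2(H)}\ll p\ll1$, the best results known to us are the following.

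* If $\chi(H)\ge5$, or $\chi(H)=4$ and $p\gg n^{-1/2}$, then $\delta_\chi(H,p)=\pi(H)$ [3]. The authors suspected that this fails at smaller $p$ for some 4-chromatic graphs (see [3, Conjecture 6.1]).
* Let $\chi(H)=3$ and $p=n^{-o(1)}$. The threshold is $1/2$ if $H$ has no cloud, $1/3$ if it has a cloud but no thundercloud, and at most $1/3$ otherwise [2]. The **thundercloud-forest conjecture** [2, Conjecture 1.6] says that it is $0$ in the last case.
* The cases $K_3$ and $C_5$ are essentially settled in [3]. For $k\ge3$, the threshold of $C_{2k+1}$ is $0$ if $p\gg n^{-1/2}$, and $1/2$ if $p\ll n^{-(2k-3)/(2k-2)}$ [3]. The authors suspected the value $0$ for $p\gg n^{-(k-2)/(k-1)}$, and made no prediction for the remaining range.

### New results

Let $I$ be a cloud in a 3-chromatic graph $H$. Partition $I\cup J$ into *groups*: each vertex of $I$ is a group, and two vertices of $J$ are in the same group when they lie in the same component of $H-I$. For $S\subseteq I\cup J$, let $t(S)$ be the number of groups meeting $S$, and let $e(S)=e(H[S])$. Define

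$$\rho(H,I)=\max_{S:\,e(S)\ge2}\frac{e(S)+|S|-t(S)-1}{|S|-2}. \tag{2}$$

Let $\alpha_0(H)$ be the maximum of $1/\rho(H,I)$ over thunderclouds, and $\alpha_1(H)$ the maximum over clouds, with $\max\emptyset=-\infty$. By Lemma 4 below, $\alpha_0(H)\le\alpha_1(H)\le1/m_2(H)$.

**Theorem 1.** *Let $\chi(H)=3$, $p=o(1)$ and $p=n^{-\alpha+o(1)}$, where $0\le\alpha<1/m_2(H)$. Then*

$$\delta_\chi(H,p)=\begin{cases}0&\text{if }\alpha<\alpha_0(H),\\ 1/3&\text{if }\alpha_0(H)<\alpha<\alpha_1(H),\\ 1/2&\text{if }\alpha_1(H)<\alpha.\end{cases}$$

**Theorem 2.** *If $\chi(H)\ge4$ and $n^{-1/m_2(H)}\ll p\ll1$, then $\delta_\chi(H,p)=\pi(H)$.*

The case $\alpha=0$ of Theorem 1 proves the thundercloud-forest conjecture. Theorem 2 shows that the suspected 4-chromatic exceptions do not exist. Section 7 also answers [3, Question 6.3] negatively.

We do not determine the threshold in general at the exponents $\alpha_0$, $\alpha_1$ and $1/m_2$, where it need not be a function of $\alpha$. For long odd cycles we do settle the exponent $\alpha_0=\alpha_1$.

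**Theorem 3.** *Let $k\ge3$ and $p=n^{-\alpha+o(1)}$. Then $\delta_\chi(C_{2k+1},p)$ equals $0$ if $\alpha<\frac{2k-3}{2k-2}$, and equals $1/2$ if $\frac{2k-3}{2k-2}\le\alpha<\frac{2k-1}{2k}$.*

### Method

Gao, Liu, Wu and Xue [8, Section 4] embed graphs consisting of a forest in a highly chromatic set, joined up through regular pairs. They prepare the connecting sets first, then pigeonhole on chromatic number, and find the forest last. They serve several target sets at once by merging them into one auxiliary target. Our proof has a similar structure, with a product space as the merged target.

Two new difficulties arise in $G(n,p)$. Neighbourhoods have size $o(n)$, so a regular partition does not control them; we use a direct cleaning procedure instead. Also, a single copy of the forest need not extend to $H$. We therefore find nearly $1/p$ disjoint copies of each of its trees and use hypergraph containers to show that some combination extends. Such a family supports about $n^{t(S)}(pn)^{|S|-t(S)}p^{e(S)}$ copies of $H[S]$. Comparing this with the number $pn^2$ of edges explains (2).

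Lemma 9 is in the spirit of the boosting argument of Łuczak and Thomassé [11]; see [9] for another recent approach in the dense setting. Our lower bounds modify constructions from [3, 11].

## 2. Preliminaries

Write $V=[n]$ and $\Gamma=G(n,p)$. For $Q\subseteq V\times V$, let $e_G(Q)$ count the ordered pairs in $Q$ that are edges of $G$. A *box* is a set $A\times B$, and $e_G(A,B)=e_G(A\times B)$. We write $\deg(v,A)$ for the number of $G$-neighbours of $v$ in $A$.

A pair $(A,B)$ of possibly overlapping sets is *$(\theta,c)$-dense in $G$* if $e_G(A',B')\ge c|A'||B'|$ for all $A'\subseteq A$ and $B'\subseteq B$ of relative size at least $\theta$.

If $Z$ is a sum of independent $[0,1]$-valued variables and $0<\lambda\le1$, then $\mathbb Ee^{\lambda Z}\le e^{(\lambda+\lambda^2)\mathbb EZ}$. Hence

$$\mathbb P\big(Z\ge(1+\lambda)\mathbb EZ+s\big)\le e^{-\lambda s}. \tag{3}$$

We use the following form of the container theorem, which follows from [12, Corollary 3.6]; see also [4]. Here $\Delta_\ell$ is the maximum number of hyperedges containing a given $\ell$-set.

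**Container theorem.** *For each $r\ge2$ there is $c>0$ with the following property. Let $\mathcal H$ be a nonempty $r$-uniform hypergraph on $N$ vertices and let $0<\tau,\zeta<c$. Suppose that $\Delta_\ell\le c\zeta\tau^{\ell-1}e(\mathcal H)/N$ for $2\le\ell\le r$. Then there is a family of at most $\exp(c^{-1}\tau N\log(1/\tau)\log(1/\zeta))$ vertex sets, each spanning at most $\zeta e(\mathcal H)$ hyperedges, such that every independent set lies in one of them.*

**Lemma 4.** *Let $I$ be a cloud in a 3-chromatic graph $H$, and let $\rho=\rho(H,I)$.*

*(a) $1<m_2(H)\le\rho$.*

*(b) If a vertex of $I$ has two neighbours in one group, then $\rho\ge2$.*

*(c) $I$ is a thundercloud if and only if no vertex of $I$ has neighbours in both colour classes of a component of $H-I$.*

*Proof.* Part (c) is immediate. Every cycle meets $I$, so some vertex of $I$ has two neighbours. Such a triple gives $\rho\ge1$ in (2), and gives $\rho\ge2$ if the two neighbours share a group.

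For (a), a cycle shows that $m_2(H)>1$, so it suffices to consider subgraphs $H'$ containing a cycle. Put $S=V(H')\cap(I\cup J)$ and $z=v(H')-|S|$. Then $e(S)\ge2$. The forest $H'-I$ has $|S\cap J|+z$ vertices and at least $t(S\cap J)$ components. Hence

$$e(H')-1\le e(S)+|S|-t(S)-1+z\le\rho(|S|-2)+z\le\rho(v(H')-2).\qquad\square$$

Sections 3–5 prove the following upper bound.

**Proposition 5.** *Let $I$ be a cloud in a 3-chromatic graph $H$. Let $0<\alpha<1/\rho(H,I)$ and $p\ge n^{-\alpha}$. Then $\delta_\chi(H,p)\le1/3$. If $I$ is a thundercloud, then $\delta_\chi(H,p)=0$.*

## 3. An embedding lemma

### Setting

To prove Proposition 5, we may delete the isolated vertices of $H$, and attach a new pendant vertex to each $j\in J$ that is isolated in $H-I$. These operations preserve clouds and thunderclouds and do not increase $\rho=\rho(H,I)$. Let $h=v(H)$ after these changes.

Let $T_1,T_2,\dots$ be the components of $H-I$. Put $J_s=J\cap V(T_s)$ and $T_s^\circ=T_s-J_s$. Each $T_s^\circ$ is a nonempty tree, and each $j\in J_s$ has a unique neighbour $j^*$ in it.

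Set

$$\varepsilon=\frac{1-\alpha\rho}{20h^2},\qquad q=\lceil pn^{1-\varepsilon}\rceil,\qquad m=\lceil n^{-\varepsilon}/p\rceil,\qquad \tau=pn^{-8\varepsilon}.$$

Throughout, $n$ is large. Since $np^\rho\ge n^{20h^2\varepsilon}$, we have

$$n^{1-2\varepsilon}\le mq\le4n^{1-\varepsilon},\qquad m=o(n),\qquad pmq\ge n^\varepsilon,\qquad \tau n\ge n^\varepsilon,$$

and

$$\rho\ge2\quad\Longrightarrow\quad pq\ge n^\varepsilon\ \text{ and }\ m\le\tau n. \tag{4}$$

Whp $\Gamma$ has the following two properties.

**(R1)** For all $A,B\subseteq V$, $\ e_\Gamma(A,B)\le(1+o(1))p|A||B|+(|A|+|B|)\log^2n$.

**(R2)** If $|S|\le n^{-\varepsilon/2}/p$, then $\chi(\Gamma[S])\le2\lceil4/\varepsilon\rceil$.

For (R1), apply (3) to $e_\Gamma(A,B)/2$ with $\lambda=(\log n)^{-1/2}$ and take a union bound. For (R2), put $k=\lceil4/\varepsilon\rceil$. If $1\le s\le n^{-\varepsilon/2}/p$, the expected number of $s$-sets spanning at least $ks$ edges is at most $n^s(sp)^{ks}\le n^{-s}$. So whp all such sets induce $(2k-1)$-degenerate graphs.

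### Frames

A *pattern* $K$ is either $H[I\cup J]$ with its groups, or $H$ itself with every vertex a group. In both cases $K$ has no isolated vertices and its groups are independent. By Lemma 4(a), the maximum in (2), computed for $K$, is at most $\rho$.

A *frame* for $K$ assigns an index set $M_g$ to each group $g$. To each $v\in g$ it assigns pairwise disjoint *blocks* $V_v^a\subseteq V$, $a\in M_g$, of a common size $q_v$, where

$$q_v\ge pn^{1-3\varepsilon},\qquad |M_g|\,q_v\ge n^{1-3\varepsilon}. \tag{5}$$

Blocks of different vertices of $K$ may overlap. Write $V_v=\bigcup_aV_v^a$.

A map $\phi:V(K)\to V$ is *aligned* if for each group $g$ there is an $a\in M_g$ with $\phi(v)\in V_v^a$ for all $v\in g$. For a graph $C$ on $V$, let $\Lambda(C)$ be the proportion of aligned maps that are homomorphisms to $C$. An *aligned copy* is an injective aligned homomorphism.

**Lemma 6.** *Whp the following holds, uniformly over all frames and all $G\subseteq\Gamma$. If $G$ contains no aligned copy of $K$, then there is a graph $C$ with $\Lambda(C)=o(1)$ such that*

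$$e_G(Q)\le2p\,e_C(Q)+pn^{2-7\varepsilon} \tag{6}$$

*for every union $Q$ of at most $\tau n$ boxes.*

*Proof.* Fix a frame. Let $\mathcal H$ be the hypergraph on $\binom V2$ whose hyperedges are the edge sets of aligned copies in the complete graph. A uniformly random aligned map is injective with probability $1-o(1)$, and each hyperedge comes from at most $h!$ injective maps. By (5), the probability that the random map takes prescribed values on $S\subseteq V(K)$ is at most

$$n^{3\varepsilon h}\,n^{-t(S)}(pn)^{-(|S|-t(S))}.$$

If a copy contains $\ell\ge2$ given pairs, then it takes one of boundedly many prescribed values on some $S$ with $e(S)\ge\ell$. Therefore

$$\frac{n^2\Delta_\ell}{\tau^{\ell-1}e(\mathcal H)}\le O\big(n^{7\varepsilon h^2}\big)\max_{e(S)\ge2}n^{2-|S|}p^{-(e(S)+|S|-t(S)-1)}=O\Big(\frac{n^{7\varepsilon h^2}}{np^\rho}\Big)=O(n^{-\varepsilon}).$$

Apply the container theorem with $\zeta=1/\log n$. We obtain $\exp(O(\tau n^2\log^2n))$ graphs $C$ with $\Lambda(C)=o(1)$, such that every graph without an aligned copy lies in one of them.

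There are at most $(n+1)^{hn}$ frames, up to renaming indices, and at most $4^{\tau n^2}$ sets $Q$. For fixed $C$ and $Q$, (3) shows that $\Gamma\cap C$ violates (6) with probability at most $\exp(-pn^{2-7\varepsilon}/2)$. A union bound finishes the proof, since $G\subseteq\Gamma\cap C$ for some container $C$. $\square$

From now on, fix $\Gamma$ satisfying (R1), (R2) and Lemma 6, and a spanning subgraph $G\subseteq\Gamma$. Fix $0<\gamma<1$ and put

$$d=\gamma/20,\qquad \nu=\tfrac12(d/3)^{h^2},\qquad\theta_0=\nu/h^2.$$

**Lemma 7.** *Fix $\beta>0$. The graph $G$ contains an aligned copy of $K$ in either of the following situations.*

*(i) Any two groups are joined by at most one edge of $K$, and $(V_v,V_w)$ is $(\theta_0,dp)$-dense in $G$ for every edge $vw$.*

*(ii) $K=H[I\cup J]$, each $i\in I$ has one block, and all groups in $J$ have the same index set $M$, with $|M|\le\tau n$. For each $a\in M$ there are sets $A_i^a\subseteq V_i$ of size at least $\beta n$ such that $(V_j^a,A_i^a)$ is $(\theta_0,dp)$-dense in $G$ for every edge $ij$.*

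*Proof.* Suppose not, and take $C$ from Lemma 6. In each case we contradict $\Lambda(C)=o(1)$.

(i) By (5) and (6), each pair $(V_v,V_w)$ with $vw\in E(K)$ is $(\theta_0,d/3)$-dense in $C$. Let $y\in V_v$ and $u\in V_w$ be independent and uniform. For all $[0,1]$-valued functions $f,f'$,

$$\mathbb E\big[(1_C(yu)-d/3)f(y)f'(u)\big]\ge-\theta_0, \tag{7}$$

since by bilinearity it suffices to check indicator functions.

Take a random aligned map $\phi$, and let $\Pi$ be the indicator that some specified edges other than $vw$ are mapped into $C$. Condition on $\phi$ outside the groups of $v$ and $w$. As $vw$ is the only edge between these groups, $\Pi$ factors into a function of one group times a function of the other. Averaging these given $\phi(v)$ and $\phi(w)$, we get from (7)

$$\mathbb E[1_C(\phi(v)\phi(w))\,\Pi]\ge(d/3)\,\mathbb E\Pi-\theta_0.$$

Removing edges one at a time gives $\Lambda(C)\ge(d/3)^{e(K)}-e(K)\theta_0\ge\nu$. Note that this count uses only density in $C$, and not the sizes in (5).

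(ii) Fix an edge $ij$. For each $a$ such that $(V_j^a,A_i^a)$ is not $(\theta_0,d/3)$-dense in $C$, choose a box witnessing this. These boxes are disjoint, and their union $Q$ satisfies

$$dp|Q|\le e_G(Q)\le\tfrac23dp|Q|+pn^{2-7\varepsilon}.$$

Each box has size at least $\theta_0^2\beta q_jn$, so by (5) there are $o(|M|)$ such indices. Thus at least half of the indices $a$ are *good*, meaning that all their pairs are $(\theta_0,d/3)$-dense in $C$.

Let $\mathbf u\in\prod_{i\in I}V_i$ be uniform. For a group $g\subseteq J$, let $f_g^a(\mathbf u)$ be the probability that independent uniform vertices $y_j\in V_j^a$, $j\in g$, satisfy $y_ju_i\in E(C)$ for all edges $ij$ with $j\in g$. Put $f^a=\prod_gf_g^a$.

For good $a$, apply the count in (i) with singleton groups and the sets $V_j^a$, $A_i^a$. It gives $\mathbb E_{\mathbf u}f^a\ge\beta^h\nu$. Since $0\le f^a\le f_g^a\le1$, Jensen's inequality yields

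$$\Lambda(C)=\mathbb E_{\mathbf u}\prod_g\mathbb E_af_g^a\ \ge\ \mathbb E_{\mathbf u}(\mathbb E_af^a)^h\ \ge\ (\beta^h\nu/2)^h.\qquad\square$$

## 4. Selection lemmas

Fix the constants

$$\sigma=d^h,\qquad D=\lceil h^2(4/\sigma)^h\rceil,\qquad \beta=\tfrac\gamma4(\sigma/4)^{h^2},\qquad\theta=\beta\theta_0,$$

$$c_0=(\theta/4)^{h/(\theta d)},\qquad\beta'=\min\{\beta,c_0/2\}.$$

Call a pair *clean* if it is $(\theta,dp)$-dense in $G$. If $(L,U)$ is clean, and $A\subseteq U$ has size at least $\beta n$, then $(L,A)$ is $(\theta_0,dp)$-dense.

**Lemma 8 (cleaning).** *For each of at most $h$ symbols $j$, let $L_j$ be a union of disjoint $q_0$-sets $L_j^a$, $a\in M$, where $p|M|q_0\ge n^\varepsilon$. Let $A_i$ be at most $h$ target sets of size at least $\beta'n$, each assigned a symbol $j(i)$. Suppose that $\lambda\ge4d$ and $\deg(y,A_i)\ge\lambda p|A_i|$ for all $y\in L_{j(i)}$.*

*Then we can shrink $M$, shrink the sets $L_j^a$ to a common size $q_1$, and choose $U_i\subseteq A_i$, so that each resulting pair $(L_{j(i)},U_i)$ is clean and*

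$$|U_i|\ge(\lambda-3d)|A_i|.$$

*At least a $c_0$-fraction of $M$ remains, and $q_1\ge c_0q_0$. For given $q_0$, there are only boundedly many possible values of $q_1$.*

*Proof.* Start with $U_i=A_i$. We maintain

$$\deg(y,A_i\setminus U_i)\le2dp|A_i\setminus U_i|\quad\text{for all }y\in L_{j(i)}. \tag{8}$$

Suppose that $L'\subseteq L_{j(i)}$ and $B\subseteq U_i$ satisfy $|L'|\ge\theta|L_{j(i)}|$, $|B|\ge\theta d|A_i|$ and $e_G(L',B)<dp|L'||B|$. Call $y$ *low* if $\deg(y,B)\le2dp|B|$. At least half of $L'$ is low. So for at least a $\theta/4$-fraction of the indices $a$, at least a $\theta/4$-fraction of $L_{j(i)}^a$ is low.

Keep only these indices. Shrink every block to $\theta/4$ times its size, rounded up, keeping only low vertices in the blocks of $j(i)$. Delete $B$ from $U_i$. This preserves (8).

The process stops after at most $h/(\theta d)$ steps, and $q_1$ is determined by $q_0$ and the number of steps. At the end, (8) and (R1) give, for $L=L_{j(i)}$,

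$$(\lambda-2d)p|A_i||L|\le e_G(L,U_i)\le(1+o(1))p|L||U_i|+2n\log^2n.$$

As $p|L|\ge c_0^2n^\varepsilon$, we get $|U_i|\ge(\lambda-3d)|A_i|\ge d|A_i|$. The stopping rule now shows that $(L,U_i)$ is clean. $\square$

Assume from now on that $\delta(G)\ge\gamma pn$. Take a maximum cut $V=X_0\cup Y_0$ of $G$, labelled so that $\chi(G[X_0])\ge\chi(G)/2$. Call $Y\subseteq Y_0$ *$\eta$-rich* if

$$\chi\big(G[\{x\in X_0:\deg(x,Y)\ge\eta pn\}]\big)\ge\eta\chi(G).$$

Every vertex has at least half its neighbours across the cut, so $Y_0$ is $\gamma/2$-rich. If a union of $k$ sets is $\eta$-rich, then one of them is $\eta/k$-rich.

**Lemma 9.** *There are a constant $\eta=\eta(h,\gamma)>0$, a set $W\subseteq V$ and an $\eta$-rich set $Y$ such that:*

**(W1)** *every $y\in Y$ has $\deg(y,V\setminus W)\le4dpn$;*

**(W2)** *for any collection of at most $h$ sets $A_i\subseteq W$ of size at least $\beta'n$, the set $\{y\in Y:\deg(y,A_i)\ge4dp|A_i|\text{ for all }i\}$ is $\eta$-rich.*

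*Proof.* Put $\eta_s=(\gamma/2)(h+1)^{-s}$, and start with $W=V$ and $Y=Y_0$. After $s$ steps, $Y$ will be $\eta_s$-rich, and its vertices will satisfy $\deg(y,V\setminus W)\le4dp|V\setminus W|$.

Suppose that for some $A\subseteq W$ with $|A|\ge\beta'n$, the set $\{y\in Y:\deg(y,A)<4dp|A|\}$ is $\eta_{s+1}$-rich. Replace $Y$ by this set and $W$ by $W\setminus A$.

This stops after $s\le1/\beta'$ steps. Then $Y$ is the union of the set in (W2) and at most $h$ sets that are not $\eta_{s+1}$-rich. So the set in (W2) is $\eta_{s+1}$-rich. Take $\eta=\eta_{\lceil1/\beta'\rceil+1}$. $\square$

Assume also that

$$\eta\chi(G)>D+h+2\lceil4/\varepsilon\rceil. \tag{9}$$

**Lemma 10.** *Let $Y'$ be $\eta$-rich, and let $R,Z\subseteq V$ satisfy $|R|\le hm$ and $|Z|\le4hn^{1-\varepsilon}$. Then $G[X_0\setminus R]$ has a subgraph of minimum degree at least $D$, each of whose vertices has at least $q$ neighbours in $Y'\setminus Z$.*

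*Proof.* Let $S=\{x:\deg(x,Z)\ge\eta pn/2\}$. By (R1),

$$|S|\eta pn/2\le2p|S||Z|+(|S|+|Z|)\log^2n,$$

so $|S|=O(n^{-\varepsilon}\log^2n/p)$. Thus $|S\cup R|\le h+n^{-\varepsilon/2}/p$, and (R2) gives $\chi(G[S\cup R])\le h+2\lceil4/\varepsilon\rceil$.

By (9), the vertices of $X_0\setminus(S\cup R)$ with at least $\eta pn$ neighbours in $Y'$ induce a graph of chromatic number greater than $D$. It has a subgraph of minimum degree at least $D$. Each of its vertices has at least $\eta pn/2\ge q$ neighbours in $Y'\setminus Z$. $\square$

In particular, every $\eta$-rich set has more than $n^{1-\varepsilon}$ vertices, since otherwise we could take $Z=Y'$. Applying (R1) to $(Y,W)$ and using (W1), we obtain $|W|\ge\gamma n/2$.

**Lemma 11.** *Let $T$ be a tree on at most $h$ vertices, with a proper colouring $b:V(T)\to\{0,1\}$. Let $G'$ have minimum degree at least $D$. For $x\in V(G')$, let $E_x^0,E_x^1$ be events in a finite probability space. Suppose that $\mathbb P(E_x^0\cap E_{x'}^1)\ge\sigma$ for every ordered adjacent pair $(x,x')$. Then some embedding $\psi:T\to G'$ satisfies*

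$$\mathbb P\Big(\bigcap_{v\in V(T)}E_{\psi(v)}^{b(v)}\Big)\ge(\sigma/4)^h.$$

*Proof.* We may assume that $T$ has an edge. Direct its edges from colour 0 to colour 1, and call ordered adjacent pairs of $G'$ *arcs*. Map one edge of $T$ to a uniformly random arc. Extend this to a homomorphism $\psi$ by sending each further vertex to a random neighbour of its parent's image. The probability that $\psi$ is not injective is at most $h^2/D\le(\sigma/4)^h$.

Fix a sample point $\omega$. Keep the arcs $(x,x')$ with $\omega\in E_x^0\cap E_{x'}^1$, and let $\sigma_\omega$ be their proportion. Whenever a vertex $x$ has fewer than $\sigma\deg_{G'}(x)/4$ remaining outgoing arcs, delete them, and do the same for incoming arcs. In total this deletes at most a $\sigma/2$-fraction of all arcs. Hence $\psi$ uses only remaining arcs with probability at least $(\sigma_\omega-\sigma/2)(\sigma/4)^{h-2}$.

Since $\mathbb E\sigma_\omega\ge\sigma$, the probability in the statement has average at least $2(\sigma/4)^h$ over $\psi$. Non-injective maps contribute at most half of this amount. $\square$

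## 5. Proof of Proposition 5

Assume that $\delta(G)\ge\gamma pn$ if $I$ is a thundercloud, and that $\delta(G)\ge(1/3+\gamma)pn$ otherwise. We show that (9) implies $H\subseteq G$. As $\gamma$ is arbitrary, this proves the proposition.

Except in the last case below, we construct:

* vertex-disjoint embeddings $\psi_s^a$ of the trees $T_s^\circ$ into $G[X_0]$, at most $m$ for each $s$, whose images have union $R$;
* a frame for $H[I\cup J]$ in which $V_j^a\subseteq N_G(\psi_s^a(j^*))\cap Y_0$ for $j\in J_s$, and $V_i\cap R=\emptyset$ for $i\in I$.

An aligned copy then extends to a copy of $H$. Indeed, for each $s$ we add the tree $\psi_s^a$, where $a$ is the index used by $J_s$. If $J_s$ is empty, any index will do. Note that $|R|\le hm=o(n)$.

### Case A: no vertex of $I$ has two neighbours in one group

Start with $A_i=W$ for all $i\in I$, and process the components $T_s$ in turn.

At stage $s$, let $Y'$ be the rich set given by (W2) for the current sets $A_i$. Apply Lemma 10 repeatedly, with $R$ the tree vertices already used and $Z$ the union of the blocks already chosen. Each application lets us greedily embed one more copy of $T_s^\circ$. We obtain embeddings $\psi_s^1,\dots,\psi_s^m$ and, for each $j\in J_s$, disjoint $q$-sets $V_j^a\subseteq N_G(\psi_s^a(j^*))\cap Y'$.

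For each $i$ with a neighbour in $J_s$, assign the target $A_i$ to that unique neighbour. Apply Lemma 8 with $\lambda=4d$, and replace these $A_i$ by the resulting $U_i$.

At the end, $|A_i|\ge d^h|W|\ge2\beta n$. Give $i$ the single block $A_i\setminus R$. The sizes satisfy (5), and Lemma 7(i) gives an aligned copy.

### Reduction of the other cases

Outside Case A we have $\rho\ge2$, so (4) holds. In particular, Lemma 8 applies to a single $q$-set.

A *unit* consists of:

* an embedding $\psi$ of the forest $\bigcup_sT_s^\circ$ into $G[X_0]$;
* for each $j\in J$, a set $L_j\subseteq N_G(\psi(j^*))\cap Y_0$, obtained by cleaning one $q$-set;
* for each $i\in I$, a set $A_i$ of size at least $2\beta n$.

We require that for every edge $ij$ there is a clean pair $(L_j,U)$ with $A_i\subseteq U$.

It suffices to find, for any $R$ and $Z$ as in Lemma 10 with room in $R$ for one more forest, a unit whose forest avoids $R$ and whose sets $L_j$ avoid $Z$. We can then choose $m$ units successively, each avoiding the forests and the sets $L_j$ of the earlier ones. A constant fraction of them have the same size vector $(|L_j|)_{j\in J}$. Use their sets $L_j$ as blocks, and give each $i\in I$ the block $V\setminus R$, where $R$ is the union of all the forests. Lemma 7(ii) applies with the sets $A_i\setminus R$.

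### Case B: $\rho\ge2$ and $I$ is a thundercloud

We build a unit. Start with $A_i=W$ and process the components in turn.

At stage $s$, take $Y'$ from (W2) for the current $A_i$. Take $G'$ from Lemma 10, avoiding all tree vertices used so far. For each $x\in V(G')$, choose $q$ neighbours in $Y'\setminus Z$, and clean this set against all the targets $A_i$ with $\lambda=4d$. We obtain a set $L(x)$ and sets $U_{x,i}\subseteq A_i$ such that $(L(x),U_{x,i})$ is clean and $|U_{x,i}|\ge d|A_i|$.

Let $b$ be a proper 2-colouring of $T_s^\circ$. By Lemma 4(c), there is a partition $I=I^0\cup I^1$ such that $i\in I^{b(j^*)}$ for every edge $ij$ with $j\in J_s$. In the uniform space $\prod_{i\in I}A_i$, define

$$E_x^c=\{\mathbf u:\ u_i\in U_{x,i}\text{ for all }i\in I^c\}\qquad(c=0,1).$$

The events $E_x^0$ and $E_{x'}^1$ depend on disjoint coordinates, so $\mathbb P(E_x^0\cap E_{x'}^1)\ge d^h=\sigma$.

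Embed $T_s^\circ$ by Lemma 11. The intersection of events in that lemma is a product $\prod_iA_i'$, so $|A_i'|\ge(\sigma/4)^h|A_i|$ for each $i$. Also $A_i'\subseteq U_{\psi(j^*),i}$ for every edge $ij$ with $j\in J_s$. Put $L_j=L(\psi(j^*))$ for $j\in J_s$, and replace each $A_i$ by $A_i'$.

After all stages, $|A_i|\ge(\sigma/4)^{h^2}|W|\ge2\beta n$. We have a unit.

### Case C: $I$ is not a thundercloud

Here $\delta(G)\ge(1/3+\gamma)pn$, and $\rho\ge2$ by Lemma 4.

**Suppose first that $|W|\le2n/3$.** We build a unit. Apply Lemma 10 to $Y$ to get $G'$. For each $x\in V(G')$, clean a $q$-set of its neighbours in $Y\setminus Z$ against the target $W$. By (W1) we may take $\lambda=(1/3+\gamma-4d)n/|W|$. We obtain clean pairs $(L(x),U_x)$ with $U_x\subseteq W$ and

$$|U_x|\ge(1/3+\gamma-7d)n\ge(1/3+\gamma/2)n.$$

Any two sets $U_x$ therefore share at least $\gamma n\ge\sigma n$ vertices.

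Add edges to $\bigcup_sT_s^\circ$ to form a tree. Apply Lemma 11 in the uniform space $V$, with $E_x^0=E_x^1=U_x$. Setting $L_j=L(\psi(j^*))$ and $A_i=\bigcap_vU_{\psi(v)}$ gives a unit.

**Suppose finally that $|W|>2n/3$.** By (R1), only $O(p^{-1}\log^2n)=o(n)$ vertices have more than $(1/3+\gamma/2)pn$ neighbours outside $W$. So at least $n/2$ vertices of $W$ have at least $\gamma pn/2\ge4dp|W|$ neighbours in $W$. Clean this set of vertices, as a single block, against $W$. We get a clean pair $(W_1,W_2)$ of subsets of $W$, both of size at least $\beta'n$.

The set given by (W2) for $W_1,W_2$ has more than $n^{1-\varepsilon}$ vertices. Clean it, as a single block, against $W_1$ and $W_2$. We obtain a set $U_3$ of size at least $c_0n^{1-\varepsilon}$, and sets $U_1\subseteq W_1$ and $U_2\subseteq W_2$ of relative size at least $d$. Since $\theta/d\le\theta_0$, all three pairs among $U_1,U_2,U_3$ are $(\theta_0,dp)$-dense.

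Properly 3-colour $H$, and give each vertex of colour $c$ the single block $U_c$. Lemma 7(i), for the pattern $H$, gives $H\subseteq G$. $\square$

## 6. Lower bounds

In this section $h=v(H)$, $p=o(1)$ and $pn\ge n^{\Omega(1)}$. Fix an integer $\kappa\ge1$ and a small $\gamma>0$. We construct $H$-free spanning subgraphs of $\Gamma$ with chromatic number greater than $\kappa$.

The constructions in [3] use a highly chromatic subgraph of large girth on at most $\gamma/p$ vertices, found there for $p\gg n^{-1/2}$. Choosing its vertices in layers removes that restriction. The remaining calculation is Erdős's classical one [6].

**Lemma 12.** *Let $B$ be a fixed graph with $\chi(B)>\kappa$. Whp we can find a set $X$ with $|X|\le\gamma/p$, a graph $F\subseteq\Gamma[X]$ on $X$, and disjoint sets $L_x\subseteq N_\Gamma(x)\setminus X$ for $x\in X$, such that:*

* *$F$ is homomorphic to $B$, has girth greater than $h$, and satisfies $\chi(F)>\kappa$ and $\Delta(F)\le\log n$;*
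* *$|L_x|=\lceil(1-3\gamma)pn\rceil$ for all $x\in X$;*
* *only pairs meeting $X$ have been exposed.*

*Proof.* Let $V(B)=[b]$, $M=\lfloor\gamma/(bp)\rfloor$ and $D=8\kappa^2$. Then $M\to\infty$ and $M=o(n)$. Fix disjoint pools $P_1,\dots,P_b$ of size $\lfloor\gamma n/b\rfloor$.

For $t=1,\dots,b$, let $X_t$ consist of the first $M$ vertices of $P_t$ with exactly $D$ neighbours in each of $X_1,\dots,X_{t-1}$. Since $Mp\to\gamma/b$, vertices qualify independently with probability bounded away from zero. So whp enough vertices qualify. Put $X=\bigcup_tX_t$.

The selection depends only on the numbers of neighbours. Given these numbers, the sets $N_\Gamma(x)\cap X_s$, for $x\in X_t$ and $s<t$, are independent uniform $D$-subsets. Keep the edges between $X_s$ and $X_t$ for $st\in E(B)$.

For a given $st\in E(B)$, the probability that some subsets of $X_s$ and $X_t$ of size at least $M/(2\kappa)$ have no edge between them is at most $4^Me^{-DM/(4\kappa^2)}=o(1)$. Any $\ell$ given pairs are all kept edges with probability at most $(D/M)^\ell$. Hence the expected number of cycles of length at most $h$ is $O(1)$. Similarly, for $\ell=\lceil\log n\rceil$, the expected number of vertices of degree at least $\ell$ is at most $n(ebD/\ell)^\ell=o(1)$.

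Form $F$ by deleting all edges at the vertices lying on short cycles. Whp there are at most $M/(2\kappa)$ such vertices. In any $\kappa$-colouring, each $X_t$ has a colour used on at least $M/(2\kappa)$ of its other vertices. Since $\chi(B)>\kappa$, two adjacent indices get the same colour, which gives a monochromatic edge of $F$.

Finally, expose the pairs between $X$ and the vertices outside the pools. For each $x\in X$, the number of these vertices whose only neighbour in $X$ is $x$ is binomial with mean at least $(1-\gamma)^2pn$. Chernoff's bound provides all the sets $L_x$. $\square$

The next lemma is the deletion argument of Krivelevich [10], based on an inequality of Erdős and Tetali [7].

**Lemma 13.** *Consider a family of "obstacles": graphs with at most $h$ vertices and at least one edge, all of whose edges are unexposed pairs. Suppose that for each vertex $v$, the expected number of obstacles in $\Gamma$ containing $v$ is at most $\mu=pn^{1-\Omega(1)}$. Then whp all obstacles can be destroyed by deleting $o(pn)$ edges at each vertex.*

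*Proof.* Let $\ell=\lceil pn/\log n\rceil$. The probability that $v$ lies in $\ell$ edge-disjoint obstacles is at most $\mu^\ell/\ell!=o(1/n)$. Delete all edges of a maximal edge-disjoint family of obstacles. Whp each vertex loses at most $h\ell$ edges. $\square$

**The construction.** Apply Lemma 12 and put $L=\bigcup_xL_x$, so $|L|\le\gamma n$. We will partition $V\setminus X$ into parts $V_1\supseteq L,V_2,\dots$, and declare some pairs between different parts *permitted*. Let $G_0$ consist of $F$, the edges $xy$ with $y\in L_x$, and the permitted edges of $\Gamma$.

Then $\chi(G_0)>\kappa$, and vertices of $X$ have degree at least $(1-3\gamma)pn$. Permitted pairs are unexposed, so the other degrees are controlled by Chernoff's bound.

*Proof of Theorem 2.* Let $r=\chi(H)\ge4$. Take $B=K_{\kappa+1}$ and $r-1$ nearly equal parts, and permit all pairs between different parts. Whp $\delta(G_0)\ge(\pi(H)-o(1))pn$.

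Every subgraph of $G_0$ on $h$ vertices is $(r-1)$-colourable. Indeed, give $V_i$ colour $i$, and colour the forest inside $X$ with colours 2 and 3. Thus $G_0$ is $H$-free. The matching upper bound is (1). $\square$

*Proof of Theorem 1.* The upper bounds follow from (1) and Proposition 5, applied with a slightly larger exponent. For the lower bounds we use two parts $V_1,V_2$.

For any copy of $H$ in $G_0$, the set $I$ of its vertices in $V_2$ is a cloud. This holds because $V_1$ and $V_2$ are independent, all neighbours of $V_2$ lie in $V_1$, and $G_0-V_2$ consists of $F$ together with the pendant and isolated vertices of $V_1$.

*If $\alpha>\alpha_1(H)$,* use the preceding construction with $r=3$. It has minimum degree at least $(1/2-o(1))pn$. Let $\mathcal I$ be the set of all clouds of $H$.

*If $\alpha_0(H)<\alpha<\alpha_1(H)$,* choose $\zeta>0$ so small that the caps $\{w:\langle z,w\rangle>h\zeta\}$ of the unit sphere $S^\kappa$ have measure at least $1/2-\gamma$. Join $z,z'\in S^\kappa$ when $\|z+z'\|<\zeta$. By the Borsuk–Ulam theorem and compactness, this graph has a finite subgraph $B$ with $\chi(B)>\kappa$. Use this $B$, and let $x\mapsto z_x$ be the homomorphism $F\to B$.

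Take $|V_2|=\lfloor2n/3\rfloor$, and give each $u\in V_2$ an independent uniform point $w_u\in S^\kappa$. Permit all pairs between $V_1\setminus L$ and $V_2$. For $y\in L_x$ and $u\in V_2$, permit $yu$ when $\langle z_x,w_u\rangle>h\zeta$. Whp $\delta(G_0)\ge(1/3-2\gamma)pn$.

Suppose that an odd cycle of length at most $h$ has exactly one vertex $u$ in $V_2$. It has the form $u,y,x,\dots,x',y'$, where $y\in L_x$, $y'\in L_{x'}$, and $x\dots x'$ is a path of odd length in $F$. An alternating sum along this path gives $\|z_x+z_{x'}\|<h\zeta$. But $\langle z_x+z_{x'},w_u\rangle>2h\zeta$, a contradiction. So the cloud of every copy of $H$ is a thundercloud. Let $\mathcal I$ be the set of all thunderclouds of $H$.

*In both cases,* every copy of $H$ has its cloud in $\mathcal I$, and $\alpha\rho(H,I)>1$ for all $I\in\mathcal I$. If $\mathcal I$ is empty, we are done.

Call $y\in L_x$ and $y'\in L_{x'}$ *close* if $\operatorname{dist}_F(x,x')\le h$. Each vertex is close to at most $pn^{1+o(1)}$ others. For each $I\in\mathcal I$, fix a set $S$ attaining the maximum in (2). As obstacles, take all copies of $H[S]$ on $V\setminus X$ in which distinct vertices of the same group are close. Every copy of $H$ in $G_0$ contains an obstacle.

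For each $I$, the expected number of obstacles containing a given vertex is at most

$$n^{t(S)-1+o(1)}(pn)^{|S|-t(S)}p^{e(S)}=pn^{1+o(1)}\big(np^{\rho(H,I)}\big)^{|S|-2}\le pn^{1-\Omega(1)}. \tag{10}$$

Lemma 13 makes $G_0$ $H$-free while leaving $F$ intact and changing each degree by $o(pn)$. Since $\kappa$ and $\gamma$ are arbitrary, the lower bounds follow. $\square$

## 7. Odd cycles and a further transition

*Proof of Theorem 3.* Deleting a cloud $I$ from $C_{2k+1}$ leaves $|I|$ paths. None has exactly two vertices, and at least one has even order. If $s\ge1$ of these paths are nontrivial, then $2k+1\ge2|I|+2s+1$. So

$$\ell:=|I\cup J|=2|I|+s\le2k-s.$$

Joining the two vertices of each two-element group turns $H[I\cup J]$ into an $\ell$-cycle. The quantity $e(S)+|S|-t(S)$ counts the edges of this cycle inside $S$. Hence $\rho=(\ell-1)/(\ell-2)$.

The largest value $\ell=2k-1$ is attained exactly when $s=1$ and $|I|=k-1$. For $k\ge3$ this cloud is a thundercloud. Thus $\alpha_0=\alpha_1=(2k-3)/(2k-2)$, and Proposition 5 and Theorem 1 cover every other exponent in the statement.

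Now let $\alpha=(2k-3)/(2k-2)$. The upper bound is (1). For the lower bound, use the construction for $1/2$, but take $M=\lfloor n^{-\xi}/(bp)\rfloor$ in Lemma 12, where $\xi>0$ is small in terms of $k$ and $\kappa$. A pool vertex qualifies with probability $\Omega(n^{-\xi bD})$, so enough vertices still qualify. The rest of that proof is unchanged, and now $|L|\le n^{1-\xi}$.

Clouds with $\ell<2k-1$ are handled by (10). Every other copy of $C_{2k+1}$ contains a path $j_1i_1j_2\dots i_{k-1}j_k$ alternating between $V_1$ and $V_2$, with $j_1$ and $j_k$ close. For these paths, the count in (10) is $pn^{1+o(1)}$. We split them into two kinds.

If some inner $j_a$ lies in $L$, then two groups lie in $L$, and at least one of them does not contain the given vertex. The count therefore improves by a factor $n^{-\xi}$, and Lemma 13 applies.

Otherwise, $i_1j_2\dots i_{k-1}$ is a path with $2k-4\ge2$ edges outside $X\cup L$. Its ends are *linked*, meaning that they have $\Gamma$-neighbours in $L$ that are close to each other. Expose the pairs meeting $L$ first. Whp each vertex outside $X\cup L$ is linked to at most $(pn)^3n^{-\xi+o(1)}$ others. The expected number of such paths through a given vertex is then at most

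$$n^{2k-5}(pn)^3n^{-\xi+o(1)}p^{2k-4}=pn^{1-\xi+o(1)}.$$

Lemma 13 destroys these as well. $\square$

In particular, the hypothesis of Proposition 5 cannot be weakened to $p\gg n^{-1/\rho(H,I)}$.

Finally, [3, Question 6.3], as described in [2], asks whether $\delta_\chi(H,p)=1/3$ throughout the range $\max\{n^{-1/m_2(H)},n^{-1/2}\}\ll p\ll1$ whenever $H$ has a cloud but no thundercloud. The answer is no.

**Corollary 14.** *Let $H$ be $K_{3,3}$, with sides $A=\{a_1,a_2,a_3\}$ and $B$, together with a path $a_1xx'a_2$ through two new vertices. Then $m_2(H)=2$, and $H$ has a cloud but no thundercloud. The threshold $\delta_\chi(H,n^{-\alpha})$ is $1/3$ for $0<\alpha<4/9$, and $1/2$ for $4/9<\alpha<1/2$.*

*Proof.* We have $m_2(K_{3,3})=2$, and the path adds two vertices and three edges, so $m_2(H)=2$. A cloud cannot contain two vertices of a 5-cycle, since $J$ is independent. So $H$ has no thundercloud.

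A cloud $I$ must contain at least two vertices of one side of $K_{3,3}$. Suppose that this side is $A$. Then $I$ cannot contain both $a_1$ and $a_2$, and the remaining vertex of $A$ joins $B$ into one group. Taking $S=(I\cap A)\cup B$ gives $\rho\ge7/3$.

Suppose that the side is $B$, so $A\subseteq J$. By symmetry assume $x\notin I$. As $a_1$ has degree at most one in $H-I$, we get $B\subseteq I$. As $J$ is independent, $x\notin J$, so $x'\notin I$. Thus $I=B$, which is a cloud whose only nontrivial group is $\{a_1,a_2\}$. Its value of $\rho$ is $m_2(K_{3,3}+a_1a_2)=9/4$.

Hence $\alpha_1(H)=4/9$, and Theorem 1 applies. $\square$

## References

1. P. Allen, J. Böttcher, S. Griffiths, Y. Kohayakawa and R. Morris, The chromatic thresholds of graphs, *Adv. Math.* 235 (2013), 261–295.
2. P. Allen, J. Böttcher, S. Griffiths, Y. Kohayakawa and R. Morris, Chromatic thresholds in dense random graphs, *Random Structures Algorithms* 51 (2017), 185–214.
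3. P. Allen, J. Böttcher, S. Griffiths, Y. Kohayakawa and R. Morris, Chromatic thresholds in sparse random graphs, *Random Structures Algorithms* 51 (2017), 215–236.
4. J. Balogh, R. Morris and W. Samotij, Independent sets in hypergraphs, *J. Amer. Math. Soc.* 28 (2015).
5. D. Conlon and W. T. Gowers, Combinatorial theorems in sparse random sets, *Ann. of Math.* 184 (2016).
6. P. Erdős, Graph theory and probability, *Canad. J. Math.* 11 (1959).
7. P. Erdős and P. Tetali, Representations of integers as the sum of $k$ terms, *Random Structures Algorithms* 1 (1990).
8. J. Gao, H. Liu, Z. Wu and Y. Xue, Chromatic thresholds for pairs of graphs, arXiv:2605.10897.
9. L. Gishboliner and L. Wei, A characterization of uniform hypergraphs having chromatic threshold 0, arXiv:2612.14146.
10. M. Krivelevich, Bounding Ramsey numbers through large deviation inequalities, *Random Structures Algorithms* 7 (1995).
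11. T. Łuczak and S. Thomassé, Coloring dense graphs via VC-dimension, preprint (2010).
12. D. Saxton and A. Thomason, Hypergraph containers, *Invent. Math.* 201 (2015).
13. M. Schacht, Extremal results for random discrete structures, *Ann. of Math.* 184 (2016).
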